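\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bemph}[1]{\textbf{\emph{#1}}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{The Constructability Poset of Finite Structures}
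\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We transfer the homomorphism order of connected graphs to the poset of finite relational structures under primitive positive constructability, and we deduce that three-element structures already give continuum many classes. We also prove that every countable poset is realized by three-element structures of finite signature, and by finite digraphs. In particular there are infinite ascending chains. Finally we give a two-element and a three-element structure with no least upper bound, so that the poset is not a lattice.
\end{abstract}

\section{Introduction}

Primitive positive constructions were introduced by Barto, Opr\v{s}al and Pinsker \cite{BOP} to unify the algebraic reductions between constraint satisfaction problems. They preorder the finite relational structures. The resulting poset $\PP$ can also be described as the poset of clones on finite sets, ordered by minion homomorphisms.

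Several parts of $\PP$ are known. The two-element structures form a countable lattice \cite{BV}, and the smooth digraphs form a lattice as well \cite{BSV}. The top layers are studied in \cite{BS,VZ,MS}, and the multisorted Boolean structures with binary relations in \cite{BK}. There are continuum many clones on three elements \cite{JM}, but this does not determine the size of $\PP$. Indeed, Bodirsky, Vucaj and Zhuk \cite{BVZ} show that the continuum of clones which commute with a $3$-cycle collapses to countably many classes.

Three basic questions about $\PP$ have, to our knowledge, remained open; see the problem list in \cite{Bod} and the discussions in \cite{BV,BSV,BVZ}. Is $\PP$ countable? Does it contain an infinite ascending chain? Is it a lattice? The question on chains is also asked for digraphs in \cite{BS}.

In this paper we answer all three. The poset $\PP$ has the cardinality of the continuum. It contains every countable poset, even if we allow only three-element structures with three relations, or only finite digraphs. It is not a lattice, whether or not signatures are required to be finite.

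The first two answers come from the homomorphism order of finite graphs, whose opposite can be described as a fibre of the existential completion of Trotta \cite{Tro}. When existential quantifiers are added freely, an entailment between quantified predicates holds only if an arrow witnesses it. The difficulty with $\PP$ is that constructions usually create many more comparisons than definitions do. We give structures between which every comparison is witnessed by graph homomorphisms. We assign a predicate of the completion to an operation on $\{-1,0,1\}$, by looking at its zeros, and we show that minor identities can prescribe this predicate.

Some ingredients have precedents. Our relations $R_G$ extend to arbitrary connected graphs the odd cycle relations of the algebra $(\{-1,0,1\};\sgn(x+y))$, discussed in Brady's notes \cite{Bra}. A different family of minor conditions indexed by graphs is used in \cite{BMOOPW} to separate infinite structures. Invariance under group actions is the main tool of \cite{MS}, and our structures $\bD_k$ are built by iterating an action of the two-element group.

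In sections 2 and 3 we collect what we need about minions and about the existential completion.

In section 4 we embed the connected graphs, ordered as in the completion, into the opposite of $\PP$. This settles the questions on cardinality and on chains.

In section 5 we construct a sequence of common upper bounds of two small structures, and in section 6 we prove that no common upper bound lies below the whole sequence.

\section{A short review of minions and constructions}

A \bemph{structure} is a non-empty finite set with a possibly infinite family of non-empty finitary relations. We index the arguments of an operation by a non-empty finite set $I$. An operation $f\colon A^I\to A$ \bemph{preserves} $R\subseteq A^K$ if $(f(q_k))_{k\in K}\in R$ whenever the rows $q_k\in A^I$ are such that each column $(q_k(i))_{k\in K}$ is in $R$. A \bemph{polymorphism} of a structure $\bA$ is an operation which preserves all its relations. It is \bemph{idempotent} if $f(x,\dots,x)=x$ for all $x$.

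A \bemph{minion} is a functor $M$ from non-empty finite sets to sets, and a \bemph{minion homomorphism} is a natural transformation. For $u\colon I\to J$ and $f\in M(I)$ we write $uf$ for $M(u)(f)$. The polymorphisms of $\bA$ form a minion $\Pol(\bA)$, with $(uf)(q)=f(q\circ u)$. A \bemph{minor condition} is a finite set of identities $uf\approx vg$ between operation symbols. A structure \bemph{satisfies} it if the symbols can be interpreted by polymorphisms for which the identities hold.

A relation is \bemph{pp-definable} in $\bA$ if it can be defined from the relations of $\bA$ and equality by conjunction and existential quantification. The structure $\bA$ \bemph{pp-constructs} $\bB$, written $\bA\leq\bB$, if $\bB$ is homomorphically equivalent to a structure on a finite power of the domain of $\bA$ whose relations are pp-definable in $\bA$.

\begin{theorem}[\cite{BOP}]\label{bop}
For structures $\bA$ and $\bB$ the following are equivalent:
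\begin{enumerate}
\item[(i)] $\bA\leq\bB$;
\item[(ii)] there is a minion homomorphism $\Pol(\bA)\to\Pol(\bB)$;
\item[(iii)] $\bB$ satisfies every minor condition that $\bA$ satisfies.
\end{enumerate}
Moreover every structure is equivalent, in this preorder, to one whose polymorphisms are all idempotent.
\end{theorem}

We write $\PP$ for the poset reflection of $\leq$, and $\PP_3$ for the subposet represented by three-element structures.

We also need three facts about varieties of algebras. A \bemph{Mal'cev term} satisfies $m(x,y,y)\approx m(y,y,x)\approx x$. A \bemph{weak near-unanimity term} is an idempotent term $w$ with
\[w(y,x,\dots,x)\approx w(x,y,\dots,x)\approx\dots\approx w(x,\dots,x,y).\]

\begin{theorem}\label{ua}
Let $\cV$ be the variety generated by a finite algebra $C$.
\begin{enumerate}
\item[(i)] If $\cV$ has a Mal'cev term, then in its algebras congruences permute, congruence lattices are modular, and every reflexive compatible binary relation is a congruence \cite{BuS}.
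\item[(ii)] If $\cV$ has weak near-unanimity terms of all arities $\geq3$, then its congruence lattices are meet-semidistributive \cite{MM}.
\item[(iii)] If the congruence lattices of $\cV$ are distributive, then each subdirectly irreducible member is a quotient of a subalgebra of $C$. In particular $\cV$ has finitely many subvarieties \cite{Jon}.
\end{enumerate}
\end{theorem}

\section{The existential completion and graphs}

We recall the construction of \cite[Section 4]{Tro}, in the case of product projections.

\begin{definition}
A \bemph{primary doctrine} is a functor $P$ from $\cC^{op}$ to meet-semilattices with top, where $\cC$ has finite products. Its \bemph{existential completion} $P^e$ has as fibre over $A$ the poset reflection of the following preorder. The elements are pairs $(g\colon B\to A,\ \alpha\in P(B))$ with $g$ a projection, and
\[(g\colon B\to A,\ \alpha)\leq(h\colon D\to A,\ \beta)\]
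if there is a \bemph{witness}, that is, an arrow $w\colon B\to D$ with $hw=g$ and $\alpha\leq P_w(\beta)$.
\end{definition}

The pair $(g,\alpha)$ stands for $\exists_g\alpha$, and $P^e$ is the free existential doctrine on $P$. We need a single instance.

\begin{example}\label{graphs}
Let $\cC$ be the opposite of the category of finite sets, whose objects we regard as sets of variables. Let $P(X)$ be the set of symmetric relations on $X$, ordered by reverse inclusion, with reindexing given by direct image. An element of $P(X)$ is a conjunction of atoms $E(x,x')$ for a symmetric predicate $E$.

An element of $P^e(\emptyset)$ is represented by a finite graph $G$, possibly with loops, and we denote it by $[G]$. It is the sentence saying that there are vertices joined as in $G$. Unfolding the definition, a witness for
\[[H]\leq[G]\]
is a graph homomorphism $G\to H$. This is the description of entailment due to Chandra and Merlin \cite{CM}.
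\end{example}

We call a finite graph \bemph{proper} if it is connected, has no loops and has at least one edge.

\begin{lemma}\label{universal}
Every countable poset embeds in the subposet of $P^e(\emptyset)$ given by the proper graphs.
\end{lemma}

\begin{proof}
Every countable poset, and hence also its opposite, embeds in the homomorphism order of non-empty finite loopless graphs \cite{PT,HN}. Let $G^*$ be $G$ with a new vertex, the apex, joined to all the old ones. This graph is proper, and $G\to H$ implies $G^*\to H^*$.

Conversely, suppose that a homomorphism $G^*\to H^*$ sends the apex to $v$. It maps $G$ into the neighbourhood of $v$. If $v$ is the apex, this neighbourhood is $H$. Otherwise we map it to $H$ by sending the apex to $v$ and fixing the other vertices. In both cases $G\to H$.
\end{proof}

\section{The completion inside the constructability poset}

Let $T=\{-1,0,1\}$. We order $T^I$ coordinatewise and compute sums in the integers. Put $N=\{(x,-x):x\in T\}$.

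\begin{definition}
For a proper graph $G$ with vertex set $V$, let $R_G$ be the set of all $(c,y,z)\in T^V\times T\times T$ such that
\begin{enumerate}
\item $c_u+c_v\geq0$ for every edge $uv$ of $G$;
\item if $c=0$ then $y=z$.
\end{enumerate}
For a set $\cG$ of proper graphs put $\bA_\cG=(T;\{1\},N,(R_G)_{G\in\cG})$. We write $\bA_G$ for $\bA_{\{G\}}$.
\end{definition}

Every polymorphism $f$ of $\bA_\cG$ is \bemph{odd}, meaning that $f(-q)=-f(q)$, and is idempotent. We first turn witnesses into definitions.

\begin{proposition}\label{define}
If $G$ and $H$ are proper and $[H]\leq[G]$, then $R_H$ is pp-definable from $R_G$.
\end{proposition}

\begin{proof}
The relation $a+b\geq0$ is the projection of $R_G$ on the two ends of an edge, since we may put $1$ on all other vertices and take $y=z$. Identifying all the coordinates of $c$ in $R_G$ gives the relation
\[Q_0(x,y,z)\iff x\geq0\ \text{ and }\ (x=0\Rightarrow y=z).\]
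For a set $U$ of vertices of $H$, define $R_U$ like $R_H$, with ``$c=0$'' replaced by ``$c$ vanishes on $U$''. Let $w\colon G\to H$ be a witness. If $U$ is the image of $w$, then $R_U$ is the conjunction of $R_G(c\circ w,y,z)$ and the inequalities for the edges of $H$.

Now suppose that $v$ has a neighbour in $U$. We claim that
\[R_{U\cup\{v\}}(c,y,z)\iff\exists x\,\bigl(R_U(c,x,c_v)\wedge Q_0(x,y,z)\bigr).\]
Both sides contain the inequalities for $H$, so assume that these hold. If $c$ does not vanish on $U$, both sides are true, with $x=1$ on the right. If $c$ vanishes on $U$, then $c_v\geq0$ and $x$ must be $c_v$, so both sides say that $c_v=0$ implies $y=z$. This proves the claim. As $H$ is connected, we can add all its vertices to $U$ one at a time.
\end{proof}

For the converse we attach an element of the completion to an operation.

\begin{definition}
An operation $f\colon T^I\to T$ is \bemph{admissible} if it is odd and monotone, and $f(q)=1$ whenever $q\geq0$ and $q\neq0$. Its \bemph{zero graph} $Z(f)$ has as vertices the tuples $q\neq0$ with $f(q)=0$. Two vertices $q,q'$ are adjacent when $q+q'\geq0$.
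\end{definition}

\begin{lemma}\label{zero}
Let $f$ be admissible and let $G$ be proper. If $[Z(f)]\not\leq[G]$, then $f$ is a polymorphism of $\bA_G$.
\end{lemma}

\begin{proof}
Clearly $f$ preserves $\{1\}$ and $N$. Take rows $q_v$, for $v$ a vertex of $G$, and rows $y,z$, such that all the columns are in $R_G$. For an edge $uv$ we have $q_u\geq-q_v$, hence $f(q_u)\geq-f(q_v)$.

It remains to prove that $f(y)=f(z)$ when $f(q_v)=0$ for all $v$. If no $q_v$ were $0$, then $v\mapsto q_v$ would witness $[Z(f)]\leq[G]$. So some $q_u$ is $0$. A neighbour $v$ of $u$ has $q_v\geq0$ and $f(q_v)=0$, so $q_v=0$ by admissibility. By connectedness all the $q_v$ are $0$. The columns being in $R_G$, we get $y=z$.
\end{proof}

\begin{example}
The operation $\sgn(x_1+\dots+x_n)$ is admissible, and its zero graph is a matching, in which $q$ is adjacent only to $-q$. So it is a polymorphism of $\bA_G$ whenever $G$ is not bipartite.
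\end{example}

\begin{definition}
Let $H$ be a proper graph, and let $I$ be the set of its independent sets, including the empty one. For a vertex $i$ let $p_i[x,y]$ be the $I$-tuple whose entry at $J$ is $y$ if $i\in J$, and $x$ otherwise. The minor condition $\Sigma_H$ has one $I$-ary symbol $f$ and the identities
\[f(p_i[x,y])\approx f(p_i[y,x]),\qquad i\text{ a vertex of }H.\]
\end{definition}

Write $p_i=p_i[1,-1]\in T^I$. The tuple $p_i+p_j$ has a negative entry exactly when some independent set contains both $i$ and $j$. Therefore, also for $i=j$,
\begin{equation}\label{edge}
p_i+p_j\geq0\iff ij\text{ is an edge of }H.
\end{equation}

\begin{proposition}\label{realize}
For every proper graph $H$ there is an admissible operation $f$ which satisfies the identities of $\Sigma_H$ and has $[Z(f)]=[H]$.
\end{proposition}

\begin{proof}
Put
\[Z=\{q\in T^I:\ -p_j\leq q\leq p_i\text{ for some vertices }i,j\},\qquad Z_0=Z\cup\{0\}.\]
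The set $Z$ is closed under negation. It is order-convex, being the intersection of an up-set and a down-set. If $-p_j\leq q\leq p_i$, then $q$ has entry $-1$ at $\{i\}$ and entry $1$ at $\{j\}$. So no element of $Z$ is comparable with $0$, and $Z_0$ is order-convex too. Define
\[f(q)=\begin{cases}
0&\text{if }q\in Z_0,\\
1&\text{if }q\notin Z_0\text{ lies above an element of }Z_0,\\
-1&\text{if }q\notin Z_0\text{ lies below an element of }Z_0,\\
\ell(q)&\text{otherwise,}
\end{cases}\]
where $\ell(q)$ is the first non-zero entry of $q$ in a fixed linear order of $I$. By convexity the cases are disjoint. The operation $f$ is odd, its zeros are the elements of $Z_0$, and $f(q)=1$ if $q\geq0$ and $q\neq0$.

To check monotonicity let $q\leq q'$. If $q$ falls under the first case, then $q'$ falls under one of the first two. If $q$ falls under the second, so does $q'$, by convexity. If $q$ falls under the third, then $f(q)=-1$. If $q$ falls under the fourth, then $q'$ falls under the second or the fourth, and $\ell$ is monotone. In all cases $f(q)\leq f(q')$. So $f$ is admissible, and $Z(f)$ has vertex set $Z$.

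Each vertex $i$ has a neighbour $j$, and then $-p_j\leq p_i$ by \eqref{edge}. Hence $p_i\in Z$, and $i\mapsto p_i$ is a homomorphism $H\to Z(f)$. In the other direction choose, for each $q\in Z$, a vertex $i(q)$ with $q\leq p_{i(q)}$. If $q+q'\geq0$ then $p_{i(q)}+p_{i(q')}\geq0$, so this is a homomorphism by \eqref{edge}. The two witnesses give $[Z(f)]=[H]$.

Finally we check the identities. They are trivial for $x=y$. If $\{x,y\}=\{1,-1\}$, both sides are $0$, as $\pm p_i\in Z$. If $\{x,y\}=\{0,1\}$, both tuples are non-negative and non-zero, so both sides are $1$. The case $\{x,y\}=\{0,-1\}$ follows by oddness.
\end{proof}

\begin{proposition}\label{separate}
Let $H$ be a proper graph. Then $\bA_\cG$ satisfies $\Sigma_H$ if and only if there is no $G\in\cG$ with $[H]\leq[G]$.
\end{proposition}

\begin{proof}
If there is no such $G$, the operation of Proposition \ref{realize} is a polymorphism of $\bA_\cG$ by Lemma \ref{zero}.

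Conversely let $w\colon G\to H$ be a witness, with $G\in\cG$, and suppose that a polymorphism $f$ satisfies the identities. Then $f(p_i)=f(-p_i)=-f(p_i)$, so $f(p_i)=0$ for all $i$. Consider the rows $p_{w(v)}$, for $v$ a vertex of $G$, followed by the constant rows $1$ and $-1$. All the columns are in $R_G$, by \eqref{edge} and because the $p_i$ have no zero entries. Applying $f$ gives $(0,\dots,0,1,-1)$, which is not in $R_G$. This is a contradiction.
\end{proof}

\begin{theorem}\label{embedding}
For sets $\cG$ and $\cH$ of proper graphs, $\bA_\cG\leq\bA_\cH$ holds if and only if for every $H\in\cH$ there is $G\in\cG$ with $[H]\leq[G]$. In particular
\[\bA_G\leq\bA_H\iff[H]\leq[G].\]
\end{theorem}

\begin{proof}
The condition is sufficient by Proposition \ref{define}. If it fails for some $H\in\cH$, then by Proposition \ref{separate} the condition $\Sigma_H$ is satisfied by $\bA_\cG$ and not by $\bA_\cH$. Hence $\bA_\cG\not\leq\bA_\cH$ by Theorem \ref{bop}.
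\end{proof}

\begin{corollary}\label{continuum}
\leavevmode
\begin{enumerate}
\item[(i)] The power set of $\mathbb N$ embeds in $\PP_3$. Both $\PP_3$ and $\PP$ have cardinality $2^{\aleph_0}$.
\item[(ii)] Every countable poset embeds in $\PP_3$ by means of structures with three relations. The complete graphs give an infinite ascending chain
\[\bA_{K_2}<\bA_{K_3}<\bA_{K_4}<\cdots.\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Lemma \ref{universal} there are proper graphs $G_0,G_1,\dots$ with no homomorphisms between distinct ones. By Theorem \ref{embedding}, the map $S\mapsto\bA_{\{G_n:\,n\notin S\}}$ is an order embedding. For the upper bound, there are only countably many relations on each finite set.

(ii) Apply Lemma \ref{universal} to the opposite poset, and then Theorem \ref{embedding}. For the chain, $K_m\to K_n$ holds exactly when $m\leq n$.
\end{proof}

\begin{remark}
Three elements are the least possible number in Corollary \ref{continuum}(i), by \cite{BV}. Infinite signatures are also necessary there, since there are only countably many structures of finite signature up to isomorphism.
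\end{remark}

We now pass to digraphs. An identity is \bemph{balanced} if the same variables occur on its two sides. Bul\'in, Deli\'c, Jackson and Niven \cite{BDJN} associate with each structure $\bA$ of finite signature a finite digraph $\mathcal D(\bA)$ with the following two properties. First, $\bA$ is pp-definable on a pp-definable subset of $\mathcal D(\bA)$, so that $\mathcal D(\bA)\leq\bA$. Second, if a balanced minor condition is satisfied by idempotent polymorphisms of $\bA$, then it is satisfied by $\mathcal D(\bA)$. Their lifting theorem also asks that the oriented path $\bullet\to\bullet\leftarrow\bullet\to\bullet$ satisfy the condition. For balanced conditions this is automatic, as that path has a semilattice polymorphism.

\begin{corollary}
Every countable poset embeds in the subposet of $\PP$ given by finite digraphs.
\end{corollary}

\begin{proof}
It suffices to prove $\bA_G\leq\mathcal D(\bA_G)$. Let $f$ be an $I$-ary polymorphism of $\bA_G$, and let $S(f)\subseteq I$ be the set of arguments on which it depends. For $p\in\{0,1\}^I$ we claim that $f(p)=0$ exactly when $p$ vanishes on $S(f)$. If $p$ vanishes there, then $f(p)=f(0)=0$. If $f(p)=0$, then preservation of the relation $Q_0$ from Proposition \ref{define} gives $f(y)=f(z)$ whenever $y$ and $z$ agree on the zeros of $p$. So $p$ vanishes on $S(f)$.

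Applying the claim to $f$ and to $uf$, we obtain $S(uf)=u(S(f))$ for every map $u\colon I\to J$. Now take polymorphisms of $\bA_G$ which satisfy a minor condition, and delete from each symbol the arguments on which its interpretation does not depend. The resulting condition is balanced, and is satisfied by idempotent polymorphisms of $\bA_G$. It is therefore satisfied by $\mathcal D(\bA_G)$. Restoring the dummy arguments, so is the original condition, and Theorem \ref{bop} applies.
\end{proof}

\section{The structures $\bD_k$}

The remaining two sections concern the structures
\begin{align*}
\bL&=\bigl(\mathbb Z_2;\ \{1\},\ \{(x,y,z):x+y+z=0\}\bigr),\\
\bQ&=\bigl(T;\ \{1\},\ N,\ \{(x,y,z):x=0\Rightarrow y=z\}\bigr).
\end{align*}
All their polymorphisms are idempotent. We isolate a property which they share, and we construct finite structures which approximate it.

For a non-empty finite set $Y$ put
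\[Y^+=\{(y,y):y\in Y\}\ \sqcup\ \{(y,y',\varepsilon):y\neq y'\text{ in }Y,\ \varepsilon\in\{0,1\}\}.\]
Let $\pi_1,\pi_2\colon Y^+\to Y$ be the first two projections, and let $\delta\colon Y\to Y^+$ be the diagonal. Let $\sigma$ be the involution of $Y^+$ which fixes the diagonal and changes $\varepsilon$ elsewhere. Then $\pi_j\sigma=\pi_j$, and $\pi_1$ agrees with $\pi_2$ on the fixed points of $\sigma$.

\begin{definition}
A minion $M$ is \bemph{pair-blind} if, for every $Y$ and every $f\in M(Y^+)$, the equality $\sigma f=f$ implies $\pi_1f=\pi_2f$.
\end{definition}

\begin{proposition}\label{blind}
The minions $\Pol(\bL)$ and $\Pol(\bQ)$ are pair-blind.
\end{proposition}

\begin{proof}
A polymorphism of $\bL$ is the sum of the arguments in a set of odd size. If $\sigma f=f$, this set is $\sigma$-invariant. Each of its two-element orbits cancels both in $\pi_1f$ and in $\pi_2f$, and on the fixed points $\pi_1$ and $\pi_2$ agree.

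Let $f\in\Pol(\bQ)(Y^+)$ satisfy $\sigma f=f$. Define $p\in T^{Y^+}$ by $p(y,y)=0$ and $p(y,y',\varepsilon)=(-1)^\varepsilon$. Since $p\circ\sigma=-p$ and $f$ is odd, $f(p)=0$. For any $q\in T^Y$, the rows $q\circ\pi_1$ and $q\circ\pi_2$ agree wherever $p$ is zero. Preservation of the ternary relation of $\bQ$ gives $f(q\circ\pi_1)=f(q\circ\pi_2)$.
\end{proof}

\begin{definition}
Put $Y_0=\{0,1\}$ and $Y_{i+1}=Y_i^+$. The structure $\bD_k$ has domain $D_k=Y_0\sqcup\dots\sqcup Y_k$. Its relations are the subsets $\{0\},\{1\}$ of $Y_0$, the subsets $Y_i$, and for $i<k$ the graphs of the maps
\[\pi_1,\pi_2\colon Y_{i+1}\to Y_i,\qquad\sigma\colon Y_{i+1}\to Y_{i+1}.\]
A \bemph{tower of height $k$} on a minion $M$ is a family of maps $r_i\colon M(Y_i)\to Y_i$, for $i\leq k$, which commute with these $\pi_1,\pi_2,\sigma$, and such that $r_0$ sends the image of $M(\{j\})$ to $j$ for $j=0,1$.
\end{definition}

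The next lemma is an instance of the description of minion homomorphisms by free structures \cite{BBKO}.

\begin{lemma}\label{tower}
A minion $M$ has a homomorphism to $\Pol(\bD_k)$ if and only if it has a tower of height $k$.
\end{lemma}

\begin{proof}
Given a homomorphism $\xi$, let $r_i(f)$ be the value of $\xi(f)$ at the inclusion $Y_i\to D_k$. Preservation of the relations of $\bD_k$ says that this is a tower.

Conversely take a tower. The maps $M(Y_i)\to M(D_k)$ are injective, since the inclusions have retractions. Their images are disjoint. Indeed, for $i\neq i'$ choose $u\colon D_k\to Y_0$ sending $Y_i$ to $0$ and $Y_{i'}$ to $1$; a common element $f$ would have both $r_0(uf)=0$ and $r_0(uf)=1$. So the $r_i$ extend to a map $r\colon M(D_k)\to D_k$.

For $f\in M(I)$ and $q\colon I\to D_k$ put $\xi(f)(q)=r(qf)$. This is natural in $I$. The operation $\xi(f)$ preserves each $Y_i$ by construction, the graphs because the $r_i$ commute with the maps, and the two singletons by the condition on $r_0$.
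\end{proof}

\begin{proposition}\label{upper}
For every $k$ we have $\bL\leq\bD_k$ and $\bQ\leq\bD_k$.
\end{proposition}

\begin{proof}
Let $M$ be $\Pol(\bL)$ or $\Pol(\bQ)$. By idempotence the image of $M(\{j\})$ in $M(Y_0)$ consists of the $j$-th projection. The two projections are distinct, so we can choose $r_0$.

Given $r_i$ and $f\in M(Y_{i+1})$, put $a=r_i(\pi_1f)$ and $b=r_i(\pi_2f)$. These values are the same for $f$ and $\sigma f$. If $a=b$, set $r_{i+1}(f)=(a,a)$. If $a\neq b$, then $\sigma f\neq f$ by Proposition \ref{blind}, and we send the two elements of $\{f,\sigma f\}$ to $(a,b,0)$ and $(a,b,1)$, in either order. The map $r_{i+1}$ commutes with $\pi_1,\pi_2$ and $\sigma$. So $M$ has towers of every height, and Lemma \ref{tower} applies.
\end{proof}

\section{Two structures without a join}

We show that a common upper bound of $\bL$ and $\bQ$ has only towers of bounded height. Each level of a tower will force a passage to a smaller variety.

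Let $\cW$ be a variety with idempotent operations and a Mal'cev term. Its free algebras $F(Y)=F_\cW(Y)$ form a minion. Put
\[\Theta_Y=\{(\pi_1f,\pi_2f):f\in F(Y^+),\ \sigma f=f\}\subseteq F(Y)^2.\]

\begin{lemma}\label{derived}
There is a subvariety $\cW'\subseteq\cW$ with $F_{\cW'}(Y)=F(Y)/\Theta_Y$ for all non-empty finite $Y$.
\end{lemma}

\begin{proof}
The fixed points of $\sigma$ form a subalgebra of $F(Y^+)$, so $\Theta_Y$ is a subalgebra of $F(Y)^2$. It is reflexive, as we see by taking $f=\delta s$ for $s\in F(Y)$. Because of the Mal'cev term it is a congruence. By Birkhoff's completeness theorem for equational logic, it remains to show that every homomorphism $e\colon F(Y)\to F(X)$ sends $\Theta_Y$ into $\Theta_X$.

Write $X=\{x_1,\dots,x_n\}$, and choose $x_{ij}\in X^+$ with $\pi_1x_{ij}=x_i$ and $\pi_2x_{ij}=x_j$. For $s,t\in F(X)$, represented by terms in $x_1,\dots,x_n$, put
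\[s\otimes t=s\bigl(t(x_{11},\dots,x_{1n}),\dots,t(x_{n1},\dots,x_{nn})\bigr)\in F(X^+).\]
Idempotence gives $\pi_1(s\otimes t)=s$ and $\pi_2(s\otimes t)=t$. Define a homomorphism $e^+\colon F(Y^+)\to F(X^+)$ on generators by
\begin{gather*}
(y,y)\mapsto\delta e(y),\qquad(y,y',0)\mapsto e(y)\otimes e(y'),\\
(y,y',1)\mapsto\sigma\bigl(e(y)\otimes e(y')\bigr).
\end{gather*}
On generators, and hence everywhere, $\sigma e^+=e^+\sigma$ and $\pi_je^+=e\pi_j$. So if $\sigma f=f$, then $e^+f$ is fixed by $\sigma$ and shows that $(e\pi_1f,e\pi_2f)\in\Theta_X$.
\end{proof}

\begin{lemma}\label{descend}
If $F_\cW$ has a tower of height $k+1$, then $F_{\cW'}$ has a tower of height $k$.
\end{lemma}

\begin{proof}
Let $i\leq k$, and let $f\in F(Y_{i+1})$ be fixed by $\sigma$. Then $r_{i+1}(f)$ is fixed by $\sigma$, so it lies on the diagonal. Hence
\[r_i(\pi_1f)=\pi_1r_{i+1}(f)=\pi_2r_{i+1}(f)=r_i(\pi_2f).\]
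Thus $r_i$ factors through $F(Y_i)/\Theta_{Y_i}$. The induced maps form a tower.
\end{proof}

\begin{proposition}\label{strict}
Suppose in addition that $\cW$ is non-trivial, and is contained in a congruence distributive variety generated by a finite algebra. Then $\cW'\neq\cW$.
\end{proposition}

\begin{proof}
By Theorem \ref{ua}(iii) we can choose a subdirectly irreducible $S\in\cW$ of the largest cardinality, and $S$ is finite. Choose $a\neq b$ in $S$ such that $(a,b)$ belongs to every non-zero congruence of $S$.

Let $Y=S\sqcup\{c,d\}$. The algebra $F=F(Y)$ is finite. For $s\in S$ let $h_s\colon F\to S$ be the homomorphism which sends each generator in $S$ to itself, and both $c$ and $d$ to $s$. Its kernel $\kappa_s$ is meet-irreducible, because $F/\kappa_s\cong S$. We have $\kappa_a\neq\kappa_b$, since only the first contains the pair of generators $(c,a)$.

Let $\lambda$ be the meet of all the meet-irreducible congruences of $F$ other than $\kappa_a$. Then
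\[\lambda\wedge\kappa_a=0,\qquad\lambda\leq\kappa_b,\qquad\lambda\not\leq\kappa_a.\]
Only the last statement needs an argument. In a finite distributive lattice, meet-irreducible elements are meet-prime. So $\lambda\leq\kappa_a$ would give a meet-irreducible $\kappa<\kappa_a$, and $F/\kappa$ would be subdirectly irreducible and larger than $S$.

It follows that $\lambda\vee\kappa_a$ induces a non-zero congruence on $S$, and so contains the pair of generators $(a,b)$. Congruences permute, so there is $f\in F$ with
\[a\mathrel{\lambda}f\mathrel{\kappa_a}b.\]
In particular $h_a(f)=b$, while $h_b(f)=a$ because $\lambda\leq\kappa_b$.

Let $\tau$ be the automorphism of $F$ which exchanges $c$ and $d$ and fixes the other generators. Since $h_a\tau=h_a$, we have $\tau f\mathrel{\kappa_a}f$. For the same reason $\tau$ fixes the congruence $\kappa_a$. It therefore permutes the other meet-irreducible congruences, and fixes $\lambda$. This gives $\tau f\mathrel{\lambda}\tau a=a\mathrel{\lambda}f$. As $\lambda\wedge\kappa_a=0$, we conclude that $\tau f=f$.

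Define $u\colon Y\to Y^+$ by $u(s)=(s,s)$ for $s\in S$, $u(c)=(c,d,0)$ and $u(d)=(c,d,1)$. Then $\sigma u=u\tau$, so $uf$ is fixed by $\sigma$ and $(\pi_1uf,\pi_2uf)\in\Theta_Y$. Consider the homomorphism $F\to S$ which fixes the generators in $S$ and sends $c$ to $a$ and $d$ to $b$. It sends $\pi_1uf$ to $h_a(f)=b$, and $\pi_2uf$ to $h_b(f)=a$. Hence $\Theta_Y$ is not the equality relation, and $\cW'\neq\cW$.
\end{proof}

\begin{proposition}\label{bounded}
If $\bC$ is a structure with $\bL\leq\bC$ and $\bQ\leq\bC$, then $\bC\not\leq\bD_k$ for some $k$.
\end{proposition}

\begin{proof}
By Theorem \ref{bop} we may assume that all polymorphisms of $\bC$ are idempotent. Let $\cV$ be the variety generated by the algebra whose universe is the domain of $\bC$ and whose operations are these polymorphisms. Then $F_\cV\cong\Pol(\bC)$ as minions.

The polymorphism $x+y+z$ of $\bL$ satisfies the minor condition
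\[m(x,y,y)\approx m(y,y,x)\approx m(x,x,x).\]
So $\cV$ has a Mal'cev term.

For $n\geq3$ define $w_n\colon T^n\to T$ as follows. Put $w_n(0)=0$. For $q\neq0$, let $w_n(q)$ be the sign of the sum of the entries of $q$ if this sum is non-zero, and the first non-zero entry otherwise. This operation is odd and idempotent, and it vanishes only at $0$. Hence it is a polymorphism of $\bQ$. It satisfies the weak near-unanimity identities, because $(n-1)x+y=0$ holds in $T$ only for $x=y=0$. So $\cV$ has weak near-unanimity terms of all arities $\geq3$.

By Theorem \ref{ua}, the congruence lattices of $\cV$ are modular and meet-semidistributive. They are therefore distributive, since the five-element modular non-distributive lattice is not meet-semidistributive. Thus $\cV$ has a finite number $k$ of subvarieties.

Put $\cV_0=\cV$ and $\cV_{j+1}=\cV_j'$. By Proposition \ref{strict} this sequence decreases strictly until it reaches the trivial variety, so $\cV_k$ is trivial. If $\bC\leq\bD_k$, then $F_\cV$ has a tower of height $k$ by Lemma \ref{tower}. By Lemma \ref{descend}, $F_{\cV_k}$ then has a tower of height $0$. But $F_{\cV_k}(Y_0)$ has a single element, which $r_0$ would have to send both to $0$ and to $1$.
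\end{proof}

\begin{theorem}
The structures $\bL$ and $\bQ$ have no least upper bound in $\PP$, and none in the subposet given by the structures of finite signature. In particular neither poset is a lattice.
\end{theorem}

\begin{proof}
Each $\bD_k$ has finite signature, and is an upper bound of $\bL$ and $\bQ$ by Proposition \ref{upper}. A least upper bound in either poset would lie below all the $\bD_k$, which Proposition \ref{bounded} excludes.
\end{proof}

\begin{remark}
The proof uses structures $\bD_k$ of unbounded size, and $\bL$ is not a digraph. We do not decide whether $\PP_3$, or the subposet given by finite digraphs, is a lattice in its own order.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBKO} L. Barto, J. Bul\'in, A. Krokhin and J. Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \emph{J. ACM} 68(4), 2021.

\bibitem{BK} L. Barto and M. Kapytka. Multisorted Boolean clones determined by binary relations up to minion homomorphisms. \emph{Algebra Universalis} 86, 2025.

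\bibitem{BOP} L. Barto, J. Opr\v{s}al and M. Pinsker. The wonderland of reflections. \emph{Israel J. Math.} 223, 363--398, 2018.

\bibitem{Bod} M. Bodirsky. \emph{Graph Homomorphisms and Universal Algebra}. Course notes, TU Dresden.

\bibitem{BMOOPW} M. Bodirsky, A. Mottet, M. Ol\v{s}\'ak, J. Opr\v{s}al, M. Pinsker and R. Willard. $\omega$-categorical structures avoiding height 1 identities. \emph{Trans. Amer. Math. Soc.} 374, 327--350, 2021.

\bibitem{BS} M. Bodirsky and F. Starke. Maximal digraphs with respect to primitive positive constructability. \emph{Combinatorica} 42, 2022.

\bibitem{BSV} M. Bodirsky, F. Starke and A. Vucaj. Smooth digraphs modulo primitive positive constructability and cyclic loop conditions. \emph{Internat. J. Algebra Comput.} 31, 2021.

\bibitem{BV} M. Bodirsky and A. Vucaj. Two-element structures modulo primitive positive constructability. \emph{Algebra Universalis} 81, 2020.

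\bibitem{BVZ} M. Bodirsky, A. Vucaj and D. Zhuk. The lattice of clones of self-dual operations collapsed. \emph{Internat. J. Algebra Comput.} 33, 2023.

\bibitem{Bra} Z. Brady. Notes on CSPs and polymorphisms. arXiv:2210.07383.

\bibitem{BDJN} J. Bul\'in, D. Deli\'c, M. Jackson and T. Niven. A finer reduction of constraint problems to digraphs. \emph{Log. Methods Comput. Sci.} 11(4), 2015.

\bibitem{BuS} S. Burris and H. P. Sankappanavar. \emph{A Course in Universal Algebra}. Springer, 1981.

\bibitem{CM} A. K. Chandra and P. M. Merlin. Optimal implementation of conjunctive queries in relational data bases. \emph{Proc. STOC}, 77--90, 1977.

\bibitem{HN} P. Hell and J. Ne\v{s}et\v{r}il. \emph{Graphs and Homomorphisms}. Oxford University Press, 2004.

\bibitem{JM} Ju. I. Janov and A. A. Mu\v{c}nik. On the existence of $k$-valued closed classes without a finite basis. \emph{Dokl. Akad. Nauk SSSR} 127, 44--46, 1959.

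\bibitem{Jon} B. J\'onsson. Algebras whose congruence lattices are distributive. \emph{Math. Scand.} 21, 110--121, 1967.

\bibitem{MM} M. Mar\'oti and R. McKenzie. Existence theorems for weakly symmetric operations. \emph{Algebra Universalis} 59, 463--489, 2008.

\bibitem{MS} S. Meyer and F. Starke. Finite simple groups in the primitive positive constructability poset. Preprint, 2024.

\bibitem{PT} A. Pultr and V. Trnkov\'a. \emph{Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories}. North-Holland, 1980.

\bibitem{Tro} D. Trotta. The existential completion. \emph{Theory Appl. Categ.} 35, 1576--1607, 2020.

\bibitem{VZ} A. Vucaj and D. Zhuk. Submaximal clones over a three-element set up to minor-equivalence. \emph{Algebra Universalis} 85, 2024.

\end{thebibliography}

\end{document}
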